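\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BAR}{Bar}

\title{Cartier's theorem characterizes moderate growth}
\author{Claude}
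\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Cartier's theorem, flat affine group schemes of finite presentation are smooth in characteristic zero. We determine the symmetric tensor categories in which this remains true. For a pre-Tannakian category over an algebraically closed field of characteristic zero, we prove the equivalence of the following: (i)~the category has moderate growth; (ii)~every flat, finitely presented commutative Hopf algebra over a commutative ind-algebra is locally smooth; (iii)~the Andr\'e--Quillen homology of every commutative Hopf ind-algebra is concentrated in degree zero. Two further results underlie this: (1)~there is a semisimple category of characteristic zero with a finitely presented, reduced commutative Hopf ind-algebra that is not smooth; (2)~if no Schur functor kills an object $X$, then the Andr\'e--Quillen homology of $GL(X)$ is the unit object in every positive even degree.
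\end{abstract}

\maketitle

\section{Introduction: background and main theorems}\label{Sintro}

In characteristic zero, commutative Hopf algebras are smooth, both among vector spaces and among super-vector spaces. Our purpose is to find out how far this extends to other symmetric tensor categories. The answer consists of three theorems, stated in Sections \ref{S11}, \ref{S12} and \ref{S14}.

\subsection{Smoothness and growth}\label{S11}
Throughout, $k$ is an algebraically closed field of characteristic zero. Let $\sT$ be a \emph{pre-Tannakian category} over $k$, i.e., an essentially small $k$-linear abelian rigid symmetric monoidal category whose objects have finite length, and in which $\End(\one)=k$. It has \emph{moderate growth} if for each object $X$ the length of $X^{\otimes n}$ grows at most exponentially in $n$. By Deligne \cite{D1}, this is equivalent to each object being killed by some Schur functor, and also to the existence of a super fiber functor.

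Put $\sC=\sT^{\ind}$. The tensor product of $\sC$ is exact, and the unit $\one\to U$ of a non-zero algebra $U$ is monic. Algebras and Hopf algebras live in $\sC$ and are commutative, unless we say otherwise. An algebra is \emph{simple} if it has exactly two ideals, and \emph{reduced} if it has no non-zero nilpotent ideal.

Let $R$ be an algebra, and write ${}_R\sC$ for the category of $R$-modules. An $R$-algebra $A$ is \emph{finitely presented} if the functor it represents on $R$-algebras preserves filtered colimits. It is \emph{smooth} if for every $R$-algebra $B$ with a nilpotent ideal $I$, each $R$-algebra morphism $f:A\to B/I$ lifts to $B$. We call it \emph{locally smooth} if for each such $f$ there is a non-zero algebra $U$ such that the composite
\[
A\overset{f}{\longrightarrow}B/I\longrightarrow U\otimes (B/I)
\]
lifts to an $R$-algebra morphism $A\to U\otimes B$.

For a Hopf algebra $H$ with augmentation ideal $H^+$, let $D_n(H)\in\sC$ denote the $n$-th Andr\'e--Quillen homology of $H$ with coefficients in $\one$; see Section \ref{S21}. The first two are
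\begin{equation}\label{ED01}
D_0(H)=H^+/(H^+)^2,\qquad D_1(H)=\Ker\bigl(\mu_H:S^2_H(H^+)\to H^+\bigr),
\end{equation}
where $\mu_H$ is induced by the product. We compare the following conditions on $\sT$:
\begin{itemize}
\item[(a)] $\sT$ has moderate growth;
\item[(b)] for every algebra $R$, all flat, finitely presented Hopf $R$-algebras are locally smooth;
\item[(c)] for every simple algebra $R$, all flat, finitely presented, cocommutative Hopf $R$-algebras are locally smooth;
\item[(d)] $D_n(H)=0$ for every Hopf algebra $H$ in $\sC$ and every $n>0$;
\item[(e)] for every finitely presented Hopf algebra $H$ in $\sC$, there is an even $n>0$ with $D_n(H)=0$.
\end{itemize}

\begin{rem}\label{Rlocal}
(1) If $\sT$ is semisimple, local smoothness is the same as smoothness. To see this we may assume $I^2=0$. A lift $A\to U\otimes B$ has its image in $B+U\otimes I$, and a retraction $U\to\one$ of the unit induces an algebra retraction $B+U\otimes I\to B$.

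(2) Without semisimplicity the local notion is the appropriate one, since even a symmetric algebra $S(V)$ is smooth only when $V$ is projective.

(3) For an ordinary Hopf algebra of finite type, $D_2=0$ expresses that it is a local complete intersection. Thus (e) is a weak form of the statement that algebraic groups are local complete intersections, which for vector spaces holds in every characteristic.
\end{rem}

Our first theorem says that Cartier's theorem holds exactly where Deligne's fiber functor theorem does.

\begin{theorem}\label{T1}
For every pre-Tannakian category $\sT$ over $k$, Conditions (a)--(e) are equivalent.
\end{theorem}

The substance lies in the implications (c)$\Rightarrow$(a) and (e)$\Rightarrow$(a). They rest on the other two main theorems, and so the proof comes last, in Section \ref{Sec4}.

\subsection{A non-smooth Hopf algebra in a semisimple category}\label{S12}
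Egami, Masuoka and Suzuki \cite[Theorem 1.3]{EMS} showed that for a Hopf algebra $H$ in a semisimple symmetric monoidal category, smoothness, equivariant smoothness and the injectivity of $\mu_H$ are equivalent. In characteristic zero they verified these properties for all Hopf algebras in $\mathsf{Vec}$ and in $\mathsf{sVec}$ \cite[Theorems 1.2 and 1.4]{EMS}. This leaves the question whether characteristic zero forces them in every semisimple category. It does not.

\begin{theorem}\label{T2}
There exist a semisimple pre-Tannakian category $\sL$ over $k$, a finitely presented cocommutative Hopf algebra $E$ in $\sL^{\ind}$, and a grouplike $x:\one\to E$ with the following properties.
\begin{itemize}
\item[(1)] $E$ includes the Laurent polynomial algebra $k[x^{\pm1}]$ and is free over it, although $E^+=(E^+)^2$.
\item[(2)] The Hopf algebra $H=E/(x-1)E$ is reduced but not smooth. One has $D_1(H)\simeq\one$, and $D_n(H)=0$ for $n\neq1$.
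\end{itemize}
\end{theorem}

Geometrically, we have an exact sequence
\[
1\to\Spec H\to\Spec E\to\mathbb{G}_m\to1
\]
whose middle term has zero Lie algebra. Hence inseparable homomorphisms exist in characteristic zero. The theorem is proved in Section \ref{Sec2}. To deduce (c)$\Rightarrow$(a), we will show that every category which is not of moderate growth receives a tensor functor from $\sL$, after base change to a suitable simple algebra.

\subsection{Background around the constructions}\label{S13}
The classical theorem is due to Cartier \cite{C}. Its super version follows from Masuoka's tensor product decomposition \cite[Theorem 4.5]{M}, and the case of infinite type is treated in \cite{EMS}. Group schemes and Lie algebras in more general tensor categories are studied in \cite{Et}, \cite{BP} and \cite{ACE}. Coulembier and Sherman \cite{CS} found that, outside moderate growth, a simple commutative algebra need not be absolutely flat; their construction also uses base change and Deligne's interpolation categories. We know of no earlier example of a non-smooth Hopf algebra in a semisimple pre-Tannakian category of characteristic zero.

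Several of our tools are borrowed. The category $\sL$ is Snowden's linearization of the category of $\FF_2$-vector spaces \cite{Sn1}, whose semisimplicity comes from Kov\'acs \cite{Ko} and Kuhn \cite{Ku}. The technique of splitting off the unit object after base change is Deligne's \cite{D1}. So is the idea of writing an object as a sum of two objects of non-integral dimension; see \cite[Section 10]{D2} and \cite{EHS}. In Section \ref{Sec3} we use the derived representation schemes of Berest, Khachatryan and Ramadoss \cite{BKR}. The computation there is a variant, with free tensor indices, of the description of stable representation homology through cyclic homology by Berest and Ramadoss \cite{BR}.

\subsection{Higher homology of general linear groups}\label{S14}
For $X\in\sT$, let $\mathcal{O}(GL(X))$ be the finitely presented Hopf algebra representing $B\mapsto\operatorname{Aut}_B(B\otimes X)$. This group scheme has no evident singularity. Nevertheless its homology detects the growth of $X$.

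\begin{theorem}\label{T3}
Let $X$ be an object of a pre-Tannakian category over $k$ which is killed by no Schur functor. Then
\[
D_n\bigl(\mathcal{O}(GL(X))\bigr)\simeq
\begin{cases}
X^*\otimes X&\text{if $n=0$},\\
\one&\text{if $n>0$ is even},\\
0&\text{if $n$ is odd}.
\end{cases}
\]
\end{theorem}

No assumption is made on the dimension of $X$, or on the semisimplicity of the category. The proof occupies Section \ref{Sec3}.

\begin{rem}
Conditions (d) and (e) involve no base algebra, and Theorem \ref{T2} shows that (b) can fail already for $R=\one$. We do not determine for which categories it fails for $R=\one$. In particular, we leave this question open for Deligne's categories $\operatorname{Rep}(GL_t)$.
\end{rem}

\section{Proof of Theorem \ref{T2}}\label{Sec2}

\subsection{Andr\'e--Quillen homology, and a test for non-smoothness}\label{S21}
In this subsection $\sC=\sT^{\ind}$ is arbitrary. By a \emph{dg algebra} we mean an augmented commutative algebra $K$ among the non-negatively graded chain complexes in $\sC$. We put $Q(K)=K^+/(K^+)^2$. The normalized bar complex
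\[
\BAR(K)=\bigoplus_{p\ge0}(K^+[1])^{\otimes p}
\]
is a dg algebra under the shuffle product. We define
\[
D_n(K)=H_{n+1}\bigl(Q(\BAR(K))\bigr).
\]
For an ordinary augmented algebra this is Harrison homology, which in characteristic zero is the $n$-th Andr\'e--Quillen homology with coefficients in the base field; see \cite[Sections 4.2 and 4.5]{L}. The formulas \eqref{ED01} are read off from the terms with $p\le3$. Clearly $D_n$ commutes with filtered colimits, and with exact symmetric monoidal functors preserving direct sums.

A \emph{resolution} of an augmented algebra $A$ is a quasi-isomorphism $K\to A$ of dg algebras, where $K$, as an augmented graded algebra, is the symmetric algebra $S(V)$ on a graded object $V$.

\begin{lemma}\label{LAQ}
Let $A$ be an augmented algebra in $\sC$.
\begin{itemize}
\item[(1)] $D_n(A)$ is a direct summand of $H_{n+1}(\BAR(A))$.
\item[(2)] $A$ has a resolution, and $D_n(A)\simeq H_n(Q(K))$ for every resolution $K\to A$.
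\end{itemize}
\end{lemma}

\begin{proof}
This is standard for vector spaces, and we explain why the proof applies in $\sC$. The first Eulerian idempotents in $\mathbb{Q}\mathfrak{S}_p$ exhibit $Q(\BAR(K))$ as a natural direct summand of the complex $\BAR(K)$ \cite[Section 4.5]{L}. This amounts to multilinear identities valid for all commutative algebras, so it holds in $\sC$. Part 1 follows. Since $\otimes$ is exact, $\BAR$ preserves quasi-isomorphisms, and hence so does $Q\circ\BAR$.

To build a resolution, start with $S(A^+)\to A$ and adjoin its kernel as generators of degree $1$. Then, successively for $n\geq1$, adjoin the object of $n$-cycles as generators of degree $n+1$.

It remains to see that the projection $Q(\BAR(K))\to Q(K)[1]$ is a quasi-isomorphism when $K=S(V)$ as a graded algebra. The filtration by internal degree is finite in each total degree, so we may suppose that $K$ has zero differential. The assertion is then the exactness of a complex of Schur functors evaluated at $V$. That complex is exact on all vector spaces. It is therefore split exact as a complex of Schur functors, and remains exact at $V$.
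\end{proof}

\begin{lemma}\label{Ltest}
Let $R$ be an algebra, and let $E$ be a Hopf $R$-algebra with $E^+=(E^+)^2$. If $y:\one\to E$ satisfies $yE\ne y^2E$, then the $R$-algebra $E/yE$ is not locally smooth.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of the product $E\otimes_RE\to E$. The algebra automorphism $a\otimes b\mapsto ab_{(1)}\otimes b_{(2)}$ of $E\otimes_RE$ carries $J$ onto $E\otimes_RE^+$, so $J=J^2$. Consequently two $R$-algebra morphisms out of $E$ which agree modulo a square-zero ideal are equal.

Put $B=E/y^2E$ and $I=yE/y^2E$. Suppose that for some $U\neq0$ the identity $E/yE\to B/I$ has a lift $g:E/yE\to U\otimes B$. The two morphisms
\[
E\to B\to U\otimes B,\qquad E\to E/yE\overset{g}{\longrightarrow}U\otimes B
\]
agree modulo $U\otimes I$, so they coincide. The second kills $y$. Since $B\to U\otimes B$ is monic, $y$ vanishes in $B$. This contradicts $yE\neq y^2E$.
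\end{proof}

The proof works with any $B$-algebra that includes $B$ in place of $U\otimes B$. So allowing arbitrary faithfully flat covers of $B$ in the definition of local smoothness would not affect our results.

\subsection{The category $\sL$ and the Hopf algebra $E$}\label{S22}
Let $\FF$ be the field with two elements. For an $\FF$-vector space $V$, let $k\langle V\rangle$ be the $k$-vector space on the set $V$, divided by the line spanned by the zero vector. It has $V\smallsetminus\{0\}$ as a basis.

Consider the $k$-linear category with an object $[V]$ for each finite-dimensional $\FF$-vector space $V$, and with
\[
\Hom([W],[V])=k\langle\Hom_{\FF}(W,V)\rangle,\qquad [W]\otimes[V]=[W\otimes_{\FF}V].
\]
Let $\sL$ be its completion under finite direct sums and direct summands. By \cite[Theorem 3.12]{Sn1}, applied to $\FF$-vector spaces and the trivial character, $\sL$ is a semisimple pre-Tannakian category.

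Taking filtered colimits, we extend $V\mapsto[V]$ to a symmetric monoidal functor from all $\FF$-vector spaces to $\sL^{\ind}$. This functor is not additive. For finite-dimensional $W$, put $\Gamma_W=\Hom([W^*],-)$. The functors $\Gamma_W$ are exact, preserve colimits, and together detect zero objects. For every $V$ we have
\begin{equation}\label{EGamma}
\Gamma_W([V])=k\langle W\otimes_{\FF}V\rangle .
\end{equation}

For a set $M$, let $\FF M$ be the $\FF$-vector space with basis $M$, and define
\[
P(M)=[\FF M].
\]
The functor $P$ preserves filtered colimits and is symmetric monoidal: we have $P(M\times N)=P(M)\otimes P(N)$, and $P$ of a point is $\one$. So it takes commutative monoids to algebras, and abelian groups to cocommutative Hopf algebras. Define
\[
E=P(\ZZ),
\]
and let $x:\one\to E$ be the grouplike obtained from the element $1\in\ZZ$. Put
\[
y=x-1,\qquad H=E/yE.
\]
Since $x$ is grouplike, $H$ is a quotient Hopf algebra of $E$.

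\begin{rem}
The following picture suggested this definition, although no proof below uses it. By \cite{Sn2}, $\sL$ is a category of representations of the homeomorphism group of the Cantor set. From that viewpoint $E$ is the group algebra of the group of locally constant $\ZZ$-valued functions, and $x$ is the constant function $1$. A tangent vector of $\Spec E$ should be a finitely additive measure that is invariant under the stabilizer of a finite clopen partition. Such a measure is zero, because a non-empty clopen set is a disjoint union of two copies of itself.
\end{rem}

\begin{prop}\label{Pfp}
$E$ and $H$ are finitely presented. More precisely, each is a quotient of the symmetric algebra on an object of $\sL$, by the ideal generated by the image of an object of $\sL$.
\end{prop}

\begin{proof}
Write $I_n=\{0,1,\dots,n\}$ and $V=P(I_1)$. Let $\sigma:I_1^2\to I_1^2$ be the map $(a,b)\mapsto(\max(a,b),\min(a,b))$. Let $A=\bigoplus_nA_n$ be the graded quotient of $S(V)$ by the ideal generated by the image of
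\[
V\otimes V\xrightarrow{\ \id-P(\sigma)\ }V\otimes V\longrightarrow S^2(V).
\]
The projection $q:V^{\otimes n}=P(I_1^n)\to A_n$ is universal among the morphisms that are invariant under the permutations and under the $P(\sigma_i)$, where $\sigma_i$ applies $\sigma$ in the positions $i,i+1$. Hence the sum $s:I_1^n\to I_n$ gives a morphism $\varphi:A_n\to P(I_n)$ with $\varphi q=P(s)$.

Let $\iota:I_n\to I_1^n$ send $j$ to the sequence of $j$ ones followed by $n-j$ zeros. Then $s\iota=\id$. The map $\iota s$ sorts a sequence into decreasing order, and so it is a composite of maps $\sigma_i$. Therefore $qP(\iota)P(s)=q$, and $qP(\iota)$ is inverse to $\varphi$.

We have shown $A=\bigoplus_nP(I_n)$, with the product induced by addition. Let $e:\one\to A_1$ come from $0\in I_1$. Multiplication by $e$ is induced by the inclusions $I_n\subset I_{n+1}$, so
\[
A/(e-1)A=\varinjlim_nP(I_n)=P(\NN).
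\]
Finally, $\ZZ$ is the colimit of $\NN\xrightarrow{+1}\NN\xrightarrow{+1}\cdots$, whence $E=P(\NN)[x^{-1}]$. This gives the required presentation of $E$, and that of $H$ has one more relation.
\end{proof}

\subsection{Proof of Part 1}\label{S23}
By \eqref{EGamma}, $\Gamma_W(E)$ has as a basis the non-zero finitely supported functions $\ZZ\to W$, and $x$ acts on this basis by translation. This action of $\ZZ$ is free. Hence
\begin{equation}\label{Efree}
\text{$\Gamma_W(E)$ is a free $k[x^{\pm1}]$-module.}
\end{equation}
Taking $W=\FF$, we see that $k[x^{\pm1}]\to E$ is monic. Every simple object $L$ of $\sL$ is a direct summand of some $[W^*]$. So the multiplicity space $\Hom(L,E)$ is projective, and thus free, over the principal ideal domain $k[x^{\pm1}]$. It follows that $E$ is free, i.e., of the form $k[x^{\pm1}]\otimes Y$ as a module.

The equality $E^+=(E^+)^2$ is the case $n=0$ of the next proposition.

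\begin{prop}\label{Pacyclic}
$D_n(E)=0$ for all $n\ge0$.
\end{prop}

\begin{proof}
By Lemma \ref{LAQ} (1), it suffices to show that $\BAR(E)$ has no homology in positive degrees. This is the normalized complex of the simplicial object $P(N_\bullet)$, where $N_p=\ZZ^p$ is the nerve of the group $\ZZ$.

Fix $W$, and consider the simplicial $\FF$-vector space $M_\bullet=W\otimes_{\FF}\FF N_\bullet$. By \eqref{EGamma},
\[
\Gamma_W(P(N_\bullet))=k\langle M_\bullet\rangle .
\]
The homology of the right-hand side is the reduced homology, with coefficients in $k$, of the simplicial set underlying $M_\bullet$. As $M_\bullet$ is a simplicial abelian group, each of its components is weakly equivalent to $\prod_{n\ge1}K(\pi_n(M_\bullet),n)$. The groups $\pi_n(M_\bullet)$ are killed by $2$, so each component has the rational homology of a point. Hence $\Gamma_W(H_n(\BAR(E)))=0$ for all $n>0$ and all $W$.
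\end{proof}

\subsection{Proof of Part 2}\label{S24}
By \eqref{Efree}, multiplication by $y$ on $E$ is monic. Therefore
\begin{equation}\label{Ey}
yE/y^2E\simeq H\ne0 .
\end{equation}
Lemma \ref{Ltest}, with $R=\one$, now shows that $H$ is not smooth.

To compute the homology, choose a resolution $K\to E$. The complex $Q(K)$ is exact by Lemma \ref{LAQ} and Proposition \ref{Pacyclic}. By semisimplicity, $y$ lifts to $\tilde y:\one\to K_0^+$. Let $K'$ be obtained from $K$ by adjoining a generator $\one$ in degree $1$, with differential $\tilde y$. As a complex, $K'$ is the cone of the multiplication by $\tilde y$ on $K$. Since $y$ is monic on $E$, it follows that $K'$ is a resolution of $H$. Moreover $Q(K')$ is the cone of a morphism $\one\to Q(K)$. Hence $D_1(H)\simeq\one$, and the other $D_n(H)$ vanish.

It remains to prove that $H$ is reduced. For odd $n>0$, consider the algebra
\[
H_{(n)}=P(\ZZ/n)/(x-1)P(\ZZ/n),
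\]
which receives a morphism from $H$. The group algebra $\FF[\ZZ/n]$ is separable, i.e., its product has a bimodule section. This property is preserved by monoidal functors and passes to quotient algebras, so $H_{(n)}$ is separable. In a semisimple category, an ideal of a separable algebra is a direct summand as a module, and hence equals its own square. Thus $H_{(n)}$ is reduced.

So it suffices to show that the kernels of the morphisms $H\to H_{(n)}$ have zero intersection. A basis of $\Gamma_W(H)$ is given by the non-zero finitely supported functions $\ZZ\to W$, up to translation. A basis of $\Gamma_W(H_{(n)})$ is given by the non-zero functions $\ZZ/n\to W$, up to translation. The map between them sums a function over the fibers of $\ZZ\to\ZZ/n$.

Take finitely many distinct basis elements of $\Gamma_W(H)$. Represent them by functions whose supports lie in an interval $[0,m]$ and contain $0$, and let $n>2m$. Their images are non-zero. Suppose that the image of one function $f$ is the translate by $j$ of the image of another, $g$. Then $j$ is congruent to a point in the support of $f$, so we may take $0\le j\le m$. Now $f$ and the translate of $g$ are both supported in $[0,2m]$, and so they are equal. Thus the images are distinct basis elements. Every non-zero element of $\Gamma_W(H)$ therefore survives in $\Gamma_W(H_{(n)})$ for large odd $n$. This completes the proof of Theorem \ref{T2}. \qed

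\section{Proof of Theorem \ref{T3}}\label{Sec3}

Let $X\in\sT$ be an object that is killed by no Schur functor, and let $t=\dim X\in k$. Let $\kappa=k(\tau)$ be the field of rational functions in one variable.

\subsection{A direct summand of transcendental dimension}\label{S31}
The following proposition lets us move calculations about $X$ into a semisimple category.

\begin{prop}\label{Pgeneric}
There exist a non-zero algebra $R_0$, a $k$-algebra map $\kappa\to\Hom(\one,R_0)$, and a decomposition
\[
R_0\otimes X=X'\oplus X''
\]
of $R_0$-modules such that $\dim X'=\tau$ and $\dim X''=t-\tau$.
\end{prop}

\begin{proof}
We first show, following \cite[Lemme 2.8]{D1}, that for each $r\ge0$ there is a non-zero algebra $A$ with a decomposition $A\otimes X=A^{\oplus r}\oplus M$ of $A$-modules. Suppose that this is given for $r$.

We have $S_A^n(M)\neq0$ for every $n$. Otherwise, by the Littlewood--Richardson rule, the Schur functor of the rectangle with $r+1$ rows and $n$ columns would kill $A\otimes X$, and hence $X$. Put $A'=S_A(M)\otimes_AS_A(M^*)$, and let $\delta:\one\to A'$ be given by the coevaluation of $M$. Then $\delta^n$ is given by the coevaluation of $S^n_A(M)$, so it is non-zero for every $n$. Hence $\delta-1$ is not invertible in the graded ring $\Hom(\one,A')$. On the other hand, the grading shows that multiplication by $\delta-1$ on $A'$ is monic. It is therefore not epic, and $A''=A'/(\delta-1)A'$ is non-zero. The tautological morphisms $A''\to A''\otimes_AM\to A''$ compose to $\delta=1$. This gives the assertion for $r+1$.

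Now let $N$ be the quotient of $S(X^*\otimes X)$ which represents the functor sending $B$ to the set of idempotents in $\End_B(B\otimes X)$. Map $k[\tau]$ to $\Hom(\one,N)$ by sending $\tau$ to the trace of the universal idempotent. By the first step, $\tau$ can be specialized to any $r\in\NN$ in a non-zero algebra. So this map is injective. The localization $R_0=\kappa\otimes_{k[\tau]}N$ is a filtered colimit of copies of $N$, whence
\[
\Hom(\one,R_0)=\kappa\otimes_{k[\tau]}\Hom(\one,N)\neq0 .
\]
Take for $X'$ and $X''$ the image and the kernel of the universal idempotent over $R_0$.
\end{proof}

For $s\in\kappa\smallsetminus\ZZ$, let $\sD_s$ be Deligne's category $\operatorname{Rep}(GL_s)$ over $\kappa$, with generating object $Y_s$. We use the following facts from \cite[Section 10]{D2}.
\begin{itemize}
\item $\sD_s$ is a semisimple pre-Tannakian category over $\kappa$. Each object is a direct summand of a sum of objects $Y_s^{\otimes a}\otimes Y_s^{*\otimes b}$.
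\item $\Hom(Y_s^{\otimes a},Y_s^{\otimes b})$ is $\kappa\mathfrak{S}_a$ if $a=b$, and is zero otherwise.
\item In an additive, idempotent-complete, $\kappa$-linear symmetric monoidal category, every dualizable object of dimension $s$ is the image of $Y_s$ under a $\kappa$-linear symmetric monoidal functor.
\end{itemize}

\begin{lemma}\label{Ltransport}
Let $\sS$ be a semisimple pre-Tannakian category over $k$ or $\kappa$, and let $R$ be a non-zero algebra in $\sC$. Every additive symmetric monoidal functor $\Phi:\sS\to{}_R\sC$ extends to an exact, colimit-preserving, symmetric monoidal functor on $\sS^{\ind}$. The extension takes values in flat modules, and kills no non-zero object.
\end{lemma}

\begin{proof}
Extend $\Phi$ by filtered colimits. The extension is exact because short exact sequences in $\sS^{\ind}$ split. Its values are direct sums of dualizable modules, and so are flat. If $L$ is simple, then $\one$ is a direct summand of $L\otimes L^*$, so $\Phi(L)\ne0$.
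\end{proof}

\subsection{A candidate for a resolution}\label{S32}
Augment $k[z^{\pm1}]$ by $z\mapsto1$. Choose a quasi-isomorphism
\[
F=T(V)\longrightarrow k[z^{\pm1}]
\]
of augmented associative dg algebras over $k$, where $F$ is the tensor algebra on a non-negatively graded vector space $V\subset F^+$. Put $F_\natural=F^+/[F,F]$. We need two standard facts.

First, $V=F^+/(F^+)^2$, with the induced differential, has homology
\begin{equation}\label{EV}
H_n(V)=\operatorname{Tor}_{n+1}^{k[z^{\pm1}]}(k,k)=\begin{cases}k&\text{if $n=0$},\\0&\text{if $n>0$}.\end{cases}
\end{equation}
Second, by Feigin and Tsygan \cite{FT} (see also \cite{BKR}), $F_\natural$ computes the reduced cyclic homology of $k[z^{\pm1}]$. This algebra is smooth, with one-dimensional de Rham cohomology in degrees $0$ and $1$. So by \cite[Theorem 3.4.12]{L}, for $n>0$ we have
\begin{equation}\label{EHC}
H_n(F_\natural)=\begin{cases}k&\text{if $n$ is odd},\\0&\text{if $n$ is even}.\end{cases}
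\end{equation}
For each $j\ge1$, fix a cycle $c_j\in F_\natural$ of degree $2j-1$ with non-zero homology class.

Consider the graded algebra
\[
K(X)=S(V\otimes X^*\otimes X).
\]
The generators give a tautological map of graded associative algebras
\[
\rho:F\longrightarrow\End_{K(X)}(K(X)\otimes X)=\Hom(X,K(X)\otimes X).
\]
Let $d$ be the derivation of $K(X)$ whose restriction to $v\otimes X^*\otimes X$ is given by $\rho(dv)$, for $v\in V$. Then $\rho$ commutes with the differentials. In particular $d^2$ vanishes on the generators, and $K(X)$ is a dg algebra.

By construction, morphisms from $H_0(K(X))$ to an algebra $B$ correspond to $k$-algebra maps $H_0(F)=k[z^{\pm1}]\to\End_B(B\otimes X)$. Therefore
\[
H_0(K(X))=\mathcal{O}(GL(X))
\]
as augmented algebras.

The trace gives a chain map $\tr\circ\rho:F_\natural\to\Hom(\one,K(X))$. Let $K'(X)$ be obtained from $K(X)$ by adjoining, for each $j\geq1$, a generator $w_j$ which is a copy of $\one$, with
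\[
\deg w_j=2j,\qquad dw_j=\tr\rho(c_j).
\]
This does not change $H_0$. Both constructions make sense for any dualizable object, and they commute with $k$-linear symmetric monoidal functors preserving direct sums.

\begin{prop}\label{Pres}
$K'(X)$ is a resolution of $\mathcal{O}(GL(X))$.
\end{prop}

\begin{proof}
We must show that $K'(X)$ is exact in positive degrees.

\emph{Step 1: reduction to a semisimple category.}
Let $\sD$ be the additive and idempotent completion of $\sD_\tau\otimes_\kappa\sD_{t-\tau}$. It is semisimple, since tensor products of finite-dimensional semisimple algebras are semisimple in characteristic zero. Put $Y=Y_\tau\oplus Y_{t-\tau}\in\sD$. By Proposition \ref{Pgeneric} and Lemma \ref{Ltransport}, there is an exact symmetric monoidal functor $\sD^{\ind}\to{}_{R_0}\sC$ which sends $Y$ to $R_0\otimes X$, and hence $K'(Y)$ to $R_0\otimes K'(X)$. The functor $R_0\otimes-$ is exact and faithful. So it suffices to treat $K'(Y)$, that is, to prove that the complexes of $\kappa$-vector spaces
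\[
C_{a,b}=\Hom\bigl(Y^{\otimes a},K'(Y)\otimes Y^{\otimes b}\bigr)
\]
are exact in positive degrees. In the rest of the proof we extend the scalars of $V$ and $F$ to $\kappa$.

\emph{Step 2: description of $C_{a,b}$.}
Let $\Lambda=\End(Y)=\kappa\oplus\kappa e$, where $e$ is the projection onto $Y_\tau$. The morphism spaces of the categories $\sD_s$ give
\begin{equation}\label{EHomY}
\Hom(Y^{\otimes m},Y^{\otimes n})=\begin{cases}\kappa\mathfrak{S}_n\otimes\Lambda^{\otimes n}&\text{if $m=n$},\\0&\text{otherwise}.\end{cases}
\end{equation}
Hence $C_{a,b}=0$ unless $a=b$. Let
\[
G=F*\Lambda=\bigoplus_{n\ge0}\Lambda\otimes(V\otimes\Lambda)^{\otimes n}
\]
be the free product, an associative dg algebra. Let $G_\natural$ be the ideal generated by $V$, divided by $[G,G]$. Thus
\[
G_\natural=\bigoplus_{n\ge1}\bigl((V\otimes\Lambda)^{\otimes n}\bigr)_{\ZZ/n}
\]
is the space of cyclic words. The map $\rho$ extends to $G$, and we obtain a chain map
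\begin{equation}\label{Ewords}
\kappa\mathfrak{S}_a\otimes G^{\otimes a}\otimes S(G_\natural)\longrightarrow\Hom\bigl(Y^{\otimes a},K(Y)\otimes Y^{\otimes a}\bigr)
\end{equation}
which sends $\pi\otimes g_1\otimes\dots\otimes g_a\otimes h_1\cdots h_r$ to
\[
\pi\circ\bigl(\rho(g_1)\otimes\dots\otimes\rho(g_a)\bigr)\cdot\tr\rho(h_1)\cdots\tr\rho(h_r).
\]

This map is bijective. Indeed, by duality and \eqref{EHomY}, the part of the target involving $n$ factors $V$ is
\[
\bigl(V^{\otimes n}\otimes\kappa\mathfrak{S}_{a+n}\otimes\Lambda^{\otimes(a+n)}\bigr)_{\mathfrak{S}_n}.
\]
Here there are $a$ outer letters and $n$ inner letters, and $\mathfrak{S}_n$ relabels the inner ones. Follow a permutation of all the letters from each outer letter until the next outer letter is reached. This identifies the permutation with the following data: a permutation of the outer letters, and a distribution of the inner letters into $a$ possibly empty strings and an unordered collection of cycles. Each inner letter carries a factor $V$, and each step of the permutation carries a factor $\Lambda$. After passing to coinvariants, the strings contribute $G^{\otimes a}$ and the cycles contribute $S(G_\natural)$. Composing along a string gives $\rho$ of the corresponding word, and composing around a cycle gives its trace. So this identification is the map \eqref{Ewords}.

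Adjoining the generators $w_j$, we conclude that
\begin{equation}\label{ECaa}
C_{a,a}\simeq\kappa\mathfrak{S}_a\otimes G^{\otimes a}\otimes S\Bigl(G_\natural\oplus\bigoplus_{j\geq1}\kappa w_j\Bigr),\qquad dw_j=c_j .
\end{equation}

\emph{Step 3: the homology.}
Use the basis $1,e$ of $\Lambda$, and cut each word at the occurrences of $e$. Since $d(V)\subset F^+$, this decomposes the complex $G$ into a direct sum of tensor powers of $F^+$. In the same way,
\[
G_\natural\simeq F_\natural\oplus\bigoplus_{m\ge1}\bigl((F^+)^{\otimes m}\bigr)_{\ZZ/m}
\]
as complexes, where $m$ counts the occurrences of $e$. The homology of $F^+$ is concentrated in degree zero. Hence so is that of $G$, and by \eqref{EHC} the classes of the $c_j$ form a basis of the homology of $G_\natural$ in positive degrees. It follows that $G_\natural\oplus\bigoplus_j\kappa w_j$ is exact in positive degrees. In characteristic zero, homology commutes with tensor products and symmetric powers. Thus \eqref{ECaa} is exact in positive degrees.
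\end{proof}

\subsection{End of the proof}\label{S33}
There is a short exact sequence of complexes
\[
0\to V\otimes X^*\otimes X\to Q(K'(X))\to\bigoplus_{j\ge1}\one[2j]\to0 .
\]
By \eqref{EV}, the homology of the left-hand term is $X^*\otimes X$ in degree zero. The right-hand term has zero differential and lies in degrees $\ge2$, so all connecting morphisms vanish. Theorem \ref{T3} now follows from Proposition \ref{Pres} and Lemma \ref{LAQ} (2). \qed

\section{Proof of Theorem \ref{T1}}\label{Sec4}

The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are trivial. We show that (a) implies (b) and (d), and then that (c) and (e) both fail when (a) does.

\subsection{The case of moderate growth}\label{S41}
We need the super version of Cartier's theorem over a base. It follows from the case of a field by the usual fiberwise argument.

\begin{lemma}\label{Lsuper}
Let $R$ be an algebra in $\mathsf{sVec}$ over a field of characteristic zero. Every flat, finitely presented Hopf $R$-algebra $H$ is smooth over $R$.
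\end{lemma}

\begin{proof}
Write $H=A/J$, where $A$ is a polynomial $R$-algebra in finitely many even and odd variables, and $J$ is finitely generated. Smoothness is equivalent to the existence of an $R$-algebra section of $A/J^2\to H$, and hence to the conormal map
\[
d:J/J^2\to\Omega_{A/R}\otimes_AH
\]
being split monic.

Let $\mathfrak{m}$ be a maximal ideal of $H$, and let $\ell$ be the residue field of $R$ at the prime below $\mathfrak m$. By flatness, $J\otimes_R\ell$ is the ideal defining the fiber $H\otimes_R\ell$. So $d\otimes_R\ell$ is the conormal map of that fiber. The fiber is smooth by \cite[Theorem 1.4 (1)]{EMS}. Hence $d\otimes_R\ell$ is split monic, and $d\otimes_HH/\mathfrak{m}$ is injective.

The source of $d$ is finitely generated, and the target is free of finite rank. By Nakayama's lemma, a minimal homogeneous system of generators of $(J/J^2)_{\mathfrak m}$ maps to part of a basis of the localized target. Thus $d$ is split monic at every $\mathfrak m$. So $d$ is monic, and its cokernel is finitely presented and locally free, hence projective. Therefore $d$ splits.
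\end{proof}

Assume (a). By \cite[Propositions 0.5 and 2.1]{D1}, $\sT$ has a super fiber functor over a non-zero super-commutative algebra. Passing to a residue field $k'$ and to ind-objects, we get an exact, faithful, colimit-preserving symmetric monoidal functor
\[
\omega:\sC\to\mathsf{sVec}_{k'} .
\]
Its right adjoint $\omega_*$ is lax monoidal. It preserves filtered colimits, because $\omega$ takes objects of $\sT$ to finite-dimensional spaces. Put $U=\omega_*(k')$, a non-zero algebra. The canonical morphism $U\otimes B\to\omega_*\omega(B)$ is an isomorphism for $B\in\sT$ by rigidity, and hence for all $B\in\sC$.

\emph{Proof of (b).}
Let $H$ be a flat, finitely presented Hopf $R$-algebra. The adjunction shows that $\omega(H)$ is finitely presented over $\omega(R)$.

It is also flat. Indeed, the isomorphism above generalizes, for the same reason, to $\omega_*(N)\otimes B\simeq\omega_*(N\otimes\omega(B))$ for any super-vector space $N$. The functor $\omega_*$ is exact, since $\mathsf{sVec}_{k'}$ is semisimple. Taking coequalizers, we find
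\[
\omega_*(N)\otimes_RH\simeq\omega_*\bigl(N\otimes_{\omega(R)}\omega(H)\bigr)
\]
for every $\omega(R)$-module $N$. The left-hand side is exact in $N$. Since $\Hom(\one,\omega_*(-))$ is the functor of even components, $\omega_*$ kills no space with a non-zero even component. Applying this to a monomorphism of $\omega(R)$-modules and to its parity shift, we see that $-\otimes_{\omega(R)}\omega(H)$ preserves monomorphisms.

Now let $f:H\to B/I$ be an $R$-algebra morphism, with $I$ nilpotent. By Lemma \ref{Lsuper}, $\omega(f)$ lifts to an $\omega(R)$-algebra morphism $\omega(H)\to\omega(B)$. Its adjoint $H\to\omega_*\omega(B)=U\otimes B$ is the required lift.

\emph{Proof of (d).}
Since $\omega$ is faithful and commutes with $D_n$, we may suppose that $H$ is a Hopf algebra in $\mathsf{sVec}_{k'}$. By \cite[Theorem 4.5]{M}, we have $H\simeq S(W)\otimes\overline{H}$ as augmented algebras, where $W$ is purely odd and $\overline{H}$ is an ordinary Hopf algebra. Tensoring a resolution of $\overline H$ with $S(W)$ gives $D_n(H)=D_n(\overline{H})$ for $n>0$. Now $\overline{H}$ is a directed union of Hopf subalgebras of finite type. These are smooth by the classical theorem, so their higher Andr\'e--Quillen homology vanishes. Hence $D_n(\overline{H})=0$ for $n>0$.

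\subsection{The case of non-moderate growth}\label{S42}
Assume that (a) fails. By \cite[Proposition 0.5]{D1}, some $X\in\sT$ is killed by no Schur functor. Theorem \ref{T3} shows at once that (e) fails. For (c), we transport the example of Section \ref{Sec2} into $\sC$.

\begin{prop}\label{Ptransfer}
There exist a simple algebra $R$ in $\sC$ and a $k$-linear symmetric monoidal functor $\sL\to{}_R\sC$.
\end{prop}

\begin{proof}
We first map $\sL$ to the modules over an algebra in $\sD_\tau^{\ind}$. Let $\sM$ be the additive and idempotent completion of $\sL\otimes_k\sD_\tau$. This is a $\kappa$-linear symmetric monoidal category, and we regard objects of $\sL$ and of $\sD_\tau$ as objects of it. The object $Z=[\FF^2]$ has dimension zero, because $\FF^2$ has dimension $0$ in $\FF$. So $Z\oplus Y_\tau$ has dimension $\tau$, and there is a $\kappa$-linear symmetric monoidal functor
\[
\Psi:\sD_\tau\to\sM,\qquad \Psi(Y_\tau)=Z\oplus Y_\tau .
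\]

Since $\sD_\tau$ is semisimple, the additive functor $N\mapsto\Hom_{\sM}(\Psi(N),\one)$ is represented by an object $A$ of $\sD_\tau^{\ind}$. The tensor product of morphisms in $\sM$ makes $A$ a commutative algebra. It is non-zero, since $\Hom(\one,A)=\kappa$. For $N,N'\in\sD_\tau$ we have
\[
\Hom_A(A\otimes N,A\otimes N')=\Hom(N\otimes N'^*,A)=\Hom_{\sM}(\Psi(N),\Psi(N')).
\]
These bijections respect tensor products by the definition of the product of $A$. They respect composition as well, since on both sides a composite is obtained from a tensor product by inserting a coevaluation, and $\Psi$ preserves coevaluations. Hence $\Psi(N)\mapsto A\otimes N$ defines a symmetric monoidal functor, which extends to the direct summands of the objects $\Psi(N)$.

Every finite-dimensional $\FF$-vector space $V$ is a retract of some $(\FF^2)^{\otimes n}$. So $[V]$ is a direct summand of $Z^{\otimes n}$, and thus of $\Psi(Y_\tau^{\otimes n})$. We have therefore obtained a $k$-linear symmetric monoidal functor
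\[
\sL\to{}_A(\sD_\tau^{\ind}).
\]

By Proposition \ref{Pgeneric} and Lemma \ref{Ltransport}, there is an exact, colimit-preserving symmetric monoidal functor $\sD_\tau^{\ind}\to{}_{R_0}\sC$ sending $Y_\tau$ to $X'$. It takes $A$ to a non-zero algebra $R_1$, and induces a symmetric monoidal functor from $A$-modules to ${}_{R_1}\sC$. Since $\one$ has finite length, the union of a chain of proper ideals of $R_1$ is proper. So $R_1$ has a simple quotient $R$. Base change along $R_1\to R$ completes the construction.
\end{proof}

Extend this functor to $\Phi:\sL^{\ind}\to{}_R\sC$ by Lemma \ref{Ltransport}. Let $E$, $y$ and $H$ be as in Section \ref{S22}. Then
\[
\Phi(H)=\Phi(E)/y\,\Phi(E)
\]
is a flat cocommutative Hopf $R$-algebra. By Proposition \ref{Pfp}, it is a coequalizer of two morphisms between symmetric algebras on dualizable $R$-modules. For a dualizable module $M$, the functor $\Hom_R(M,-)=\Hom(\one,M^*\otimes_R-)$ preserves filtered colimits. Hence $\Phi(H)$ is finitely presented.

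Since $\Phi$ is exact and kills no non-zero object, Theorem \ref{T2} (1) and \eqref{Ey} give
\[
\Phi(E)^+=(\Phi(E)^+)^2,\qquad y\,\Phi(E)\neq y^2\,\Phi(E).
\]
By Lemma \ref{Ltest}, $\Phi(H)$ is not locally smooth over $R$. Thus (c) fails, and Theorem \ref{T1} is proved. \qed

\end{document}
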